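\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{cor}[dfn]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{Tilting bundles and projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tilting bundle on a complete variety $X$ turns points of $X$ into modules over a finite dimensional algebra, and moduli spaces of semistable modules are projective. We show that, nevertheless, a tilting bundle does not force projectivity in any dimension greater than two. There is a smooth complete threefold with a tilting bundle on which every nef line bundle is trivial. There is also a smooth proper algebraic space of dimension three which has a full strong exceptional collection of vector bundles and is not a scheme. A full strong exceptional collection of line bundles forces the space to be a scheme, but Oda's non-projective toric threefold has such a collection.
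\end{abstract}

\maketitle

\section*{Introduction}

By the work of Baer \cite{Ba} and Bondal \cite{B}, a tilting bundle $T$ on a smooth projective variety $X$ identifies $D^b(X)$ with the derived category of the finite dimensional algebra $\End(T)$. Hille and Perling construct tilting bundles on all rational surfaces in \cite{HP}, and by \cite{Bl} they exist on blow-ups of projective varieties whenever both the variety and the smooth centre have one. In the opposite direction, one would like to know which geometric properties are forced by a tilting bundle. Lin, Zhang and Zhang show in \cite{LZZ} that rationality is not one of them. This paper deals with projectivity.

There are reasons to expect a positive answer. To\"en and Vaqui\'e prove in \cite{TV} that a compact complex manifold with a saturated derived category is an algebraic space, so finiteness of $D^b(X)$ does impose algebraicity. Moreover, $T$ assigns pairwise non-isomorphic modules to the points of $X$, and King's moduli spaces of semistable modules over a finite dimensional algebra are projective \cite{K1}. For projective $X$ this is used in \cite{BP}, \cite{CS} and \cite{K2} to recover $X$ from a quiver with relations. In dimension at most two there is nothing to prove, as every smooth proper algebraic space is then projective. We are not aware of an earlier answer in higher dimensions.

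We show that the answer is negative in a strong sense. Theorem \ref{thm:nonef} gives a smooth complete variety of dimension three with a tilting bundle and without non-constant morphisms to projective varieties. Theorem \ref{thm:nonscheme} gives a smooth proper algebraic space of dimension three which is not a scheme and has a full strong exceptional collection of six vector bundles. Hence the conclusion of \cite{TV} cannot be improved from algebraic spaces to schemes even in the presence of such a collection.

Line bundles behave differently. We prove that a space with a full strong exceptional collection of line bundles is a scheme (Theorem \ref{thm:scheme}). It still need not be projective: we exhibit such a collection on Oda's toric threefold (Theorem \ref{thm:oda}).

The examples are flops of projective threefolds, in the spirit of Hironaka's examples \cite[Appendix B]{H}. Smooth complete threefolds without nontrivial nef line bundles appear in the work of Fujino and Payne \cite{FP}. Flops preserve derived categories by \cite{BO}, and the local description in \cite{VdB} indicates which vector bundles remain vector bundles: those with only degrees $0$ and $1$ on the flopped curves. The task is to find tilting bundles with this property. Twisting by a large ample line bundle, which is the usual way of removing higher Ext groups, destroys it. The universal extensions of \cite{HP} preserve it.

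\section{Tilting bundles on algebraic spaces}

We work over $\CC$. A \emph{space} is a connected smooth proper algebraic space, and a \emph{variety} is a space which is a scheme. We write $D^b(X)$ for the bounded derived category of coherent sheaves on a space $X$.

A vector bundle $T$ on $X$ is \emph{tilting} if $\Ext^{>0}(T,T)=0$ and $T$ generates $D^b(X)$ as a thick subcategory. In this case the functor $\RHom(T,-)$ to the derived category of $\End(T)$-modules is fully faithful. The direct sum of a full strong exceptional collection of vector bundles is tilting.

\subsection*{Universal extensions}

The following is a form of the construction of Hille and Perling \cite{HP}.

\begin{prop}\label{prop:ext}
Let $A_1,\ldots,A_m$ be vector bundles which generate $D^b(X)$. Assume that $\Ext^{>1}(A_a,A_b)=0$ for all $a,b$ and that $\Ext^1(A_a,A_b)=0$ for $a\geq b$. Then $X$ has a tilting bundle which is an iterated extension of the bundles $A_a$.
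\end{prop}

\begin{proof}
By descending induction we construct iterated extensions $T_a$ of $A_a,\ldots,A_m$ which generate the same thick subcategory as these bundles and satisfy $\Ext^{>0}(T_a,T_a)=0$. Put $T_m=A_m$. Given $B=T_{a+1}$, write $A=A_a$. The assumptions give $\Ext^{>0}(B,A)=0$ and $\Ext^{>1}(A,B)=0$. Let
\[
0\to B\otimes\Ext^1(A,B)^*\to \bar A\to A\to 0
\]
be the extension given by the identity of $\Ext^1(A,B)$. After applying $\Hom(-,B)$ the connecting map to $\Ext^1(A,B)$ is surjective, so $\Ext^{>0}(\bar A,B)=0$. The same sequence shows that $\Ext^{>0}(B,\bar A)$ and $\Ext^{>0}(\bar A,A)$ vanish, and then so does $\Ext^{>0}(\bar A,\bar A)$. We put $T_a=\bar A\oplus B$. The bundle $T_1$ is tilting.
\end{proof}

\subsection*{Numerically trivial cycles}

We use the classical argument behind Hironaka's examples.

\begin{prop}\label{prop:cycle}
Let $Z_1,\ldots,Z_s$ be irreducible curves on a space $X$. Assume that a cycle $Z=\sum n_iZ_i$ with all $n_i>0$ has degree zero on every line bundle. Then $X$ is not projective. If the curves $Z_i$ have a common point, then $X$ is not a scheme.
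\end{prop}

\begin{proof}
An ample line bundle would have positive degree on $Z$. Suppose that $X$ is a scheme and that $x$ lies on all $Z_i$. On an affine neighbourhood $U$ of $x$ choose a function which vanishes at $x$ and does not vanish identically on any $Z_i\cap U$. The closure $D$ of its divisor is an effective Cartier divisor, because $X$ is smooth. It meets every $Z_i$ and contains none of them, so $D\cdot Z>0$.
\end{proof}

\section{Vector bundles and flops}

Let $X$ be a smooth projective threefold and let $C_1,\ldots,C_s\subset X$ be disjoint smooth rational curves with normal bundles $\cO(-1)^{\oplus 2}$. We do not assume that their classes are extremal. Let $p\colon W\to X$ be the blow-up of these curves. The exceptional divisor $G$ has components $G_i=C_i\times C_i^+$ with $C_i^+\simeq\PP^1$. We write $\cO_{G_i}(a,b)$ for the line bundle of degree $a$ along $C_i$ and $b$ along $C_i^+$. Both $\cO(G)$ and $\omega_W$ restrict to $\cO_{G_i}(-1,-1)$.

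By \cite{A} and \cite{FN} there is a space $X^+$ containing the curves $C_i^+$ whose blow-up along them is $q\colon W\to X^+$, with the same exceptional divisor. It is the \emph{flop} of $X$ along the curves $C_i$.

\subsection*{Line bundles}

Let $M$ be a line bundle on $X^+$. Then $q^*M=p^*L(\sum d_iG_i)$ for a line bundle $L$ on $X$. As $q^*M$ is trivial on the fibres of $q$, we have $d_i=L\cdot C_i$. In particular $M$ is trivial if $L$ is. Let $Z\subset X$ be an irreducible curve different from the $C_i$, with strict transforms $\widetilde Z\subset W$ and $Z^+\subset X^+$. Then
\begin{equation}\label{eq:degree}
M\cdot C_i^+=-L\cdot C_i,\qquad
M\cdot Z^+=L\cdot Z+\sum_i (G_i\cdot\widetilde Z)(L\cdot C_i).
\end{equation}

\subsection*{Balanced bundles}

\begin{dfn}
A vector bundle $V$ on $X$ is \emph{balanced} if every $V|_{C_i}$ is a direct sum of copies of $\cO$ and $\cO(1)$.
\end{dfn}

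There are no nontrivial extensions between the bundles $\cO$ and $\cO(1)$ on $\PP^1$. Hence an extension of balanced bundles is balanced.

For flops of varieties the next statement follows from \cite{BO} and \cite{VdB}. We include the standard mutation argument, which applies when $X^+$ is only an algebraic space.

\begin{prop}\label{prop:flop}
The functor $\Phi=Rq_*(Lp^*(-)\otimes\cO(G))$ is an equivalence $D^b(X)\to D^b(X^+)$. It sends a balanced bundle to a vector bundle of the same rank.
\end{prop}

\begin{proof}
Let $[a,b]\subset D^b(W)$ be the subcategory generated by the sheaves $\cO_{G_i}(a,b)$ for all $i$, and put $\mathcal P=Lp^*D^b(X)\otimes\cO(G)$. Orlov's blow-up formula \cite{O}, which holds for algebraic spaces by \cite{BS}, gives semiorthogonal decompositions
\begin{align}
D^b(W)&=\langle \mathcal P,\,[-1,-1],\,[0,-1]\rangle,\notag\\
D^b(W)&=\langle [-1,-2],\,[-1,-1],\,Lq^*D^b(X^+)\rangle.\label{eq:sod}
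\end{align}
In the first one we move the last term to the front, which tensors it by $\omega_W$. The result is $\langle[-1,-2],\mathcal P,[-1,-1]\rangle$. Comparing with \eqref{eq:sod}, we see that the right mutation through $[-1,-1]$ is an equivalence from $\mathcal P$ to $Lq^*D^b(X^+)$. The functor $Rq_*$ is an equivalence from the latter category to $D^b(X^+)$. It annihilates $[-1,-1]$, so it takes the same value on an object and on its mutation. Thus $\Phi$ is an equivalence.

Let $V|_{C_i}=\cO^{\oplus a_i}\oplus\cO(1)^{\oplus b_i}$. Define $V'$ by the exact sequence
\[
0\to V'\to p^*V(G)\to\bigoplus_i\cO_{G_i}(-1,-1)^{\oplus a_i}\to 0.
\]
Then $V'$ is locally free and $Rq_*V'=\Phi(V)$. Restriction to $G_i$ gives an exact sequence
\[
0\to\cO_{G_i}^{\oplus a_i}\to V'|_{G_i}\to\cO_{G_i}(0,-1)^{\oplus b_i}\to 0.
\]
It follows that $\RHom(V',\cO_{G_i}(-1,c))=0$ for all $c$. By \eqref{eq:sod} we get $V'=Lq^*\Phi(V)$. As $q$ is surjective, all derived fibres of the perfect complex $\Phi(V)$ are concentrated in degree zero. Hence it is a vector bundle, of the same rank as $V$.
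\end{proof}

\section{A variety without nontrivial nef line bundles}

\subsection*{Blow-ups of $\PP^3$ in points}

Let $f\colon X\to\PP^3$ be the blow-up of distinct points $p_1,\ldots,p_r$. Denote by $H$ the pull-back of a plane, by $E_i$ the exceptional divisors and put $E=\sum E_i$. The strict transform of a line which contains exactly two of the points has normal bundle $\cO(-1)^{\oplus2}$.

\begin{prop}\label{prop:points}
Let $X^+$ be the flop of $X$ along any set of disjoint strict transforms of such lines. Then $X^+$ is a variety and has a tilting bundle.
\end{prop}

\begin{proof}
Every flopped curve has a Zariski neighbourhood which is an open subset of the blow-up of $\PP^3$ in two points. This blow-up is toric, the curve is invariant, and its flop is again a toric variety. Hence $X^+$ is covered by open subspaces which are schemes.

Consider the bundles
\begin{align*}
A_1&=\bigoplus_i\cO(E_i), & A_2&=\cO\oplus\cO(H),\\
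A_3&=\bigoplus_i\cO(H-E_i), & A_4&=\cO(2H-E)\oplus\cO(3H-E).
\end{align*}
On the strict transform of the line through $p_i$ and $p_j$ the divisors $H$, $E_i$ and $E_j$ have degree one, and the remaining $E_k$ have degree zero. So all $A_a$ are balanced.

The subcategory they generate contains the cones $\cO_{E_i}(-1)$ and $\cO_{E_i}$ of the maps $\cO\to\cO(E_i)$ and $\cO(H-E_i)\to\cO(H)$. Therefore it contains $\cO(kH)$ for $0\leq k\leq3$, and by \cite{O} it is equal to $D^b(X)$.

Let $L$ and $L'$ be among the displayed summands of $A_a$ and $A_b$ respectively. Then $L'\otimes L^{-1}=\cO(kH+\sum c_iE_i)$ with $k\geq-3$ and all $c_i\leq2$. Thus
\[
Rf_*(L'\otimes L^{-1})=\cI(k),\qquad \cI=\prod_{c_i<0}\cI_{p_i}^{-c_i}.
\]
The sheaf $\cO/\cI$ has finite length, so $\Ext^{>1}(L,L')=H^{>1}(\PP^3,\cO(k))=0$. Assume that $a\geq b$. Then either all $c_i$ are non-negative and $\cI=\cO$, or $L'\otimes L^{-1}=\cO(E_j-E_i)$ with $i\neq j$ and $\cI(k)=\cI_{p_i}$. In both cases $\Ext^1(L,L')=0$.

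Proposition \ref{prop:ext} gives a tilting bundle on $X$. It is an iterated extension of balanced bundles, hence balanced, and Proposition \ref{prop:flop} carries it to $X^+$.
\end{proof}

\subsection*{Six points on two lines}

\begin{thm}\label{thm:nonef}
There exists a smooth complete variety of dimension three which has a tilting bundle and on which every nef line bundle is trivial. In particular, every morphism from it to a projective scheme is constant.
\end{thm}

\begin{proof}
Choose skew lines $\ell,\ell'\subset\PP^3$ and distinct points $p_1,p_2,p_3\in\ell$ and $p_4,p_5,p_6\in\ell'$. For $i=1,2,3$ let $C_i\subset X$ be the strict transform of the line through $p_i$ and $p_{i+3}$. These three lines are pairwise disjoint, as $\ell$ and $\ell'$ are not coplanar. The curves $C_i$ are also disjoint from the strict transforms of $\ell$ and $\ell'$. By Proposition \ref{prop:points} the flop $X^+$ along $C_1,C_2,C_3$ is a variety with a tilting bundle.

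Let $M$ be a nef line bundle on $X^+$ and let $L=\cO(dH-\sum m_iE_i)$ be the corresponding line bundle on $X$. We apply \eqref{eq:degree}. A general line in $E_i$ gives $m_i\geq0$. The strict transforms of $\ell$ and $\ell'$ give
\[
m_1+m_2+m_3\leq d,\qquad m_4+m_5+m_6\leq d,
\]
so $d\geq0$. The curve $C_i^+$ gives $d\leq m_i+m_{i+3}$. Summing up, we obtain $3d\leq\sum m_i\leq2d$. Hence $d$ and all $m_i$ are zero, and $M$ is trivial.
\end{proof}

For a tilting bundle $T$ and a closed point $x$ we denote by $M_x$ the $\End(T)$-module $\Hom(T,\cO_x)=\RHom(T,\cO_x)$. By full faithfulness $\End(M_x)=\CC$, and $M_x\simeq M_y$ only for $x=y$.

\begin{cor}
Let $T$ be any tilting bundle on the variety of Theorem \ref{thm:nonef}. There is no stability parameter for which all modules $M_x$ are semistable and at least one of them is stable.
\end{cor}

\begin{proof}
Such a parameter would give a morphism to the projective moduli space of \cite{K1}. This morphism is constant, so all $M_x$ are S-equivalent to one stable module. Then they are all isomorphic, which is impossible.
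\end{proof}

\section{A full strong exceptional collection on a non-scheme}

\subsection*{A projective bundle over the plane}

Let $X\subset\PP^2\times\PP^3$ be given by the equations
\begin{align*}
x_1y_1+x_2y_2+x_3y_3&=0,\\
x_1x_2y_0+x_3^2y_1+x_1^2y_2+x_2^2y_3&=0.
\end{align*}
For every $x\in\PP^2$ these two linear forms in $y$ are independent. Indeed, otherwise $x_1x_2=0$ and $(x_3^2,x_1^2,x_2^2)=\lambda(x_1,x_2,x_3)$ for some $\lambda$, and the vanishing of one coordinate forces the vanishing of the other two. Hence $\pi\colon X\to\PP^2$ is a $\PP^1$-bundle. Its Picard group is generated by the hyperplane classes $h$ of $\PP^2$ and $\xi$ of $\PP^3$. The bundle $\cF=\pi_*\cO(\xi)$ has a resolution
\begin{equation}\label{eq:F}
0\to\cO(-1)\oplus\cO(-2)\to\cO^{\oplus4}\to\cF\to0.
\end{equation}

Let $o=(1:0:0:0)\in\PP^3$. The variety $X$ contains the lines
\[
C=\{x_1=0\}\times\{o\},\qquad Z=\{x_2=0\}\times\{o\}.
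\]
They meet in one point, with distinct tangent directions. On both of them $h$ has degree one and $\xi$ has degree zero. The normal bundle of $C$ in $X$ is the kernel of the surjection $\cO_C(1)\oplus\cO_C^{\oplus3}\to\cO_C(1)\oplus\cO_C(2)$ given by
\[
(u,y_1,y_2,y_3)\mapsto(x_2y_2+x_3y_3,\ x_2u+x_3^2y_1+x_2^2y_3).
\]
This map is injective on global sections. So the normal bundle has rank two, degree $-2$ and no sections, which means that it is $\cO(-1)^{\oplus2}$.

\subsection*{The flop}

\begin{thm}\label{thm:nonscheme}
The flop $X^+$ of $X$ along $C$ is not a scheme. It has a full strong exceptional collection of six vector bundles.
\end{thm}

\begin{proof}
The curves $C$ and $Z$ are numerically equivalent and $G\cdot\widetilde Z=1$. By \eqref{eq:degree} the cycle $2C^++Z^+$ is numerically trivial. Its two components meet, so $X^+$ is not a scheme by Proposition \ref{prop:cycle}.

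Let $Q=T_{\PP^2}(-1)$; we use the same letter for $\pi^*Q$. The collection $\langle\cO,Q,\cO(1)\rangle$ on $\PP^2$ is full, strong and exceptional. By the projective bundle formula \cite{O},
\[
\sigma=\langle\cO,\ Q,\ \cO(h),\ \cO(\xi),\ Q(\xi),\ \cO(h+\xi)\rangle
\]
is a full exceptional collection on $X$. Its elements are balanced, because $Q$ restricts to $\cO\oplus\cO(1)$ on every line.

The only possible higher Ext groups in $\sigma$ are
\[
\Ext^k(\pi^*P,\pi^*P'(\xi))=H^k(\PP^2,P^*\otimes P'\otimes\cF)
\]
for $P,P'\in\{\cO,Q,\cO(1)\}$. Since $H^{>0}(P^*\otimes P')=0$, the sequence \eqref{eq:F} shows that they vanish for $k>1$. By Serre duality the group for $k=1$ is dual to
\[
\Hom(P',P(-2))\oplus\Hom(P',P(-1)).
\]
The bundle $P'$ is globally generated, while $P(-2)$ has no sections and $P(-1)$ has sections only for $P=\cO(1)$. Moreover, $\Hom(P',\cO)\neq0$ only for $P'=\cO$. Thus the unique nonzero higher Ext group in $\sigma$ is $\Ext^1(\cO(h),\cO(\xi))=\CC$. We also have $\Hom(\cO(h),\cO(\xi))=H^0(\cF(-1))=0$.

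It follows that the nontrivial extension
\[
0\to\cO(\xi)\to V\to\cO(h)\to0
\]
is, up to a shift, the right mutation of $\cO(h)$ through $\cO(\xi)$. Therefore
\[
\sigma'=\langle\cO,\ Q,\ \cO(\xi),\ V,\ Q(\xi),\ \cO(h+\xi)\rangle
\]
is a full exceptional collection. The sequence defining $V$ shows that $\Ext^{>0}(A,V)=0$ for the first three elements $A$ of $\sigma'$, and that $\Ext^{>0}(V,A)=0$ for the last two. So $\sigma'$ is strong. It consists of balanced bundles, and Proposition \ref{prop:flop} carries it to $X^+$.
\end{proof}

\section{Exceptional collections of line bundles}

\subsection*{Representability by a scheme}

Bundles of higher rank cannot be avoided in Theorem \ref{thm:nonscheme}.

\begin{thm}\label{thm:scheme}
If a space $X$ has a tilting bundle $T=L_1\oplus\ldots\oplus L_n$ with all $L_i$ of rank one, then $X$ is a scheme.
\end{thm}

\begin{proof}
Fix a closed point $x$. Join $i$ and $j$ by an edge if some morphism between $L_i$ and $L_j$ does not vanish at $x$. The module $M_x=\bigoplus(L_i|_x)^*$ is indecomposable, so this graph is connected. Choose a spanning tree and, for each of its edges, a morphism which does not vanish at $x$. Let $U$ be the open subspace on which all the chosen morphisms are isomorphisms.

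They identify the line bundles $L_i|_U$ with each other. The elements of a basis of $\bigoplus_{i,j}\Hom(L_i,L_j)$ adapted to this decomposition become regular functions on $U$ and define a morphism $\varphi\colon U\to\mathbb A^N$. The coordinates of $\varphi(y)$ are the structure constants of the module $M_y$. Hence $\varphi(y)=\varphi(z)$ implies $M_y\simeq M_z$, and so $y=z$. An algebraic space which is separated and quasi-finite over a scheme is a scheme \cite[II.6.16]{Kn}. Thus $U$ is a scheme, and such open subspaces cover $X$.
\end{proof}

\subsection*{Oda's threefold}

Let $e_1,e_2,e_3$ be a basis of $\mathbb Z^3$ and put $e_0=-e_1-e_2-e_3$. These vectors span the rays of the fan of $\PP^3$. Let $\ell_j$ be the line corresponding to the cone $\langle e_0,e_j\rangle$. The three lines form a triangle with vertices $p_{ij}=\ell_i\cap\ell_j$.

Put $X_0=\PP^3$ and let $X_j$ be the blow-up of $X_{j-1}$ along the strict transform of $\ell_j$. It adds the ray spanned by $n_j=e_0+e_j$. Write $f\colon X=X_3\to\PP^3$ for the composition, and $H$ and $E_j$ for the pull-backs of a plane and of the $j$-th exceptional divisor.

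For $i<j$ let $C_{ij}\subset X$ be the strict transform of the fibre of $X_i\to X_{i-1}$ over $p_{ij}$. It corresponds to the wall $\langle n_i,e_j\rangle$, and the relation
\[
e_i+n_j=n_i+e_j
\]
shows that its normal bundle is $\cO(-1)^{\oplus2}$. We have $E_i\cdot C_{ij}=-1$ and $E_j\cdot C_{ij}=1$, while $H$ and the third exceptional divisor have degree zero. Hence $C_{12}+C_{23}$ is numerically equivalent to $C_{13}$.

The flop $X^+$ of $X$ along $C_{13}$ is the toric variety obtained by replacing the wall $\langle n_1,e_3\rangle$ with $\langle e_1,n_3\rangle$. The curves $C_{ij}$ are disjoint, so by \eqref{eq:degree} the sum of $C_{13}^+$ and the strict transforms of $C_{12}$ and $C_{23}$ is numerically trivial. Thus $X^+$ is not projective. It is Oda's threefold \cite{Od}.

\begin{thm}\label{thm:oda}
The non-projective smooth complete toric threefold $X^+$ has a full strong exceptional collection of ten line bundles.
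\end{thm}

\begin{proof}
Put $D_0=0$ and $D_a=E_1+\ldots+E_a$. Consider the line bundles $L_{a,k}=\cO(kH-D_a)$ on $X$ for $k\in K_a$, where
\[
K_0=\{0,1\},\quad K_1=\{0,1,2\},\quad K_2=\{1,2,3\},\quad K_3=\{2,3\}.
\]
The degree of $L_{a,k}$ on $C_{13}$ is one for $a=1,2$ and zero for $a=0,3$. By Proposition \ref{prop:flop} it suffices to show that these bundles form a full strong exceptional collection on $X$.

For $a\leq b$ let $\cI_{a,b}$ be the ideal sheaf of $\ell_{a+1}\cup\ldots\cup\ell_b$. We claim that
\begin{equation}\label{eq:push}
Rf_*\cO(D_b-D_a)=\cO,\qquad Rf_*\cO(D_a-D_b)=\cI_{a,b}.
\end{equation}
We use induction on $b$, the case $b=a$ being clear. The derived push-forward of $\cO(E_b)$ to $X_{b-1}$ is $\cO$, which gives the first formula. The derived push-forward of $\cO(D_a-D_b)$ to $X_{b-1}$ is the kernel of the restriction of $\cO(D_a-D_{b-1})$ to the strict transform of $\ell_b$. On $\PP^3$ this restriction map becomes
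\[
\cI_{a,b-1}\to\cO_{\ell_b}\Bigl(-\sum_{a<c<b}p_{cb}\Bigr).
\]
It is surjective with kernel $\cI_{a,b}$, which gives the second formula.

All numbers $k$ lie between $0$ and $3$. So the first formula in \eqref{eq:push} shows that $\Ext^{>0}(L_{b,k'},L_{a,k})=0$ for $a\leq b$. For $d=b-a>0$ the ideal $\cI_{a,b}$ defines a plane curve of degree $d$ and has a resolution
\[
0\to\cO(-d-1)\to\cO(-1)\oplus\cO(-d)\to\cI_{a,b}\to0.
\]
Hence $H^{>0}(\cI_{a,b}(m))=0$ for $m\geq d-2$. For $a<b$ we have $\min K_b=b-1$ and $\max K_a=a+1$, so $k'-k\geq d-2$ for $k\in K_a$ and $k'\in K_b$. It follows that $\Ext^{>0}(L_{a,k},L_{b,k'})=0$. The ten line bundles are pairwise non-isomorphic. Ordered by their degree with respect to an ample class, they form a strong exceptional collection.

Let $\mathcal T$ be the subcategory they generate. For $b=1,2,3$ the cone of $L_{b,k}\to L_{b-1,k}$ is $\cO_{E_b}(kH-D_{b-1})$. It is the image of a line bundle of degree $k-b+1$ under the embedding $D^b(\ell_b)\to D^b(X_b)\to D^b(X)$ of the blow-up formula. The set $K_{b-1}\cap K_b$ consists of two consecutive integers, so $\mathcal T$ contains the whole image of $D^b(\ell_b)$. In particular it contains these cones for all $k\in\mathbb Z$. Therefore it contains $\cO(kH)$ for all $k\in\bigcup K_a=\{0,1,2,3\}$, and $\mathcal T=D^b(X)$ by \cite{O}.
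\end{proof}

Products with projective spaces preserve full strong exceptional collections of vector bundles and of line bundles. A closed subspace of a scheme is a scheme, and it is projective if the ambient scheme is. Theorems \ref{thm:nonscheme} and \ref{thm:oda} thus give the following.

\begin{cor}
In every dimension $n\geq3$ there is a space with a full strong exceptional collection of vector bundles which is not a scheme, and a non-projective toric variety with a full strong exceptional collection of line bundles.
\end{cor}

\begin{rem}
Theorem \ref{thm:nonef} provides a tilting bundle only. We do not know whether a variety without nontrivial nef line bundles can have a full strong exceptional collection of vector bundles.
\end{rem}

\end{document}
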